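# How much gluonium is there in the $\eta'$? Sum rules for radiative decays with any number of additional pseudoscalar states

Claude

*Autonomous unpublished manuscript*

## Abstract

Fits to radiative $V\to P\gamma$ and $P\to V\gamma$ decays with one additional pseudoscalar state assign to it about $12\%$ of the $\eta'$. Its flavour direction has been used to argue both against and for a gluonic origin. We allow any number of additional states and derive two constraints that these fits leave out. First, the coupling strength missing from the $\eta$ and $\eta'$ must reappear in the radiative decays of heavier mesons. With the vertex used in those fits, and the $\eta(2370)$ as the glueball, the BESIII limits on its $\omega\gamma$ and $\phi\gamma$ decays restrict the combined gluonium fraction of the $\eta$ and $\eta'$ to less than $0.6\%$. This holds for any flavour direction and any overlap factors. As an explanation of the light-meson data, this glueball is rejected at $4.2\sigma$, compared with $2.1\sigma$ from the flavour direction alone. Second, if quark–antiquark annihilation factorises in flavour, the flavour direction of a heavier state is fixed by its mass, whatever its nature. A non-strange radial excitation then lies further from the non-strange direction than a heavy glueball does, and no set of non-radiating states reproduces the overlap-factor model.

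## I. Introduction

The axial anomaly ties the flavour-singlet pseudoscalar channel to the gluon field and generates most of the $\eta'$ mass [1]. Whether it also gives the $\eta'$ a sizeable glueball component is a separate and unsettled question.

The usual probe is provided by radiative transitions between light vector and pseudoscalar mesons. A component that does not couple to photons reduces these couplings, but so do the wavefunction-overlap factors of Bramon *et al.* [2]. KLOE obtained a gluonium fraction $Z_{\eta'}^2=0.12\pm0.04$ [3], whereas Escribano and Nadal found $0.04\pm0.09$ [4]. Thomas stressed that radial excitations would produce the same signal as glue [5]. The LHCb data on $B^0_{(s)}\to J/\psi\,\eta^{(\prime)}$ correspond to $0.22\pm0.06$ if gluon-mediated amplitudes are neglected [6]. A two-flavour lattice calculation points instead to about $0.4\%$ [7].

Escribano and Royo [8] recently replaced the overlap factors by mixing with one additional state and fitted the flavour direction $\alpha$ of the admixture. They found $\alpha=(8.4^{+9.5}_{-7.0})^\circ$, which is $2.1\sigma$ from the singlet value $35.3^\circ$, and attributed the effect to a non-strange radial excitation. Klempt and Meyer [9] applied the same rotation to 85 measurements while retaining the overlap factors. They obtained $Z^2_{\eta'}=0.121\pm0.015$ and $\alpha=(30.4^{+4.9}_{-4.5})^\circ$, and tentatively interpreted the admixture as gluonic without assigning it to a resonance.

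Neither fit uses the decays or the mass of the fourth physical state. We show that each gives a constraint valid for any number of additional states.

Both constraints have precedents. Radiative decays have long been proposed as a tag of the quark content of glueball candidates [10]. BESIII concluded qualitatively from its limits that the quark content of the $\eta(2370)$ is small, and left the fraction undetermined [11]. Factorised annihilation underlies the Feldmann–Kroll–Stech (FKS) scheme [12], whose extension to one glueball has been used to infer the glueball mass [13,14]. Mixing with radial excitations was studied in Ref. [15]. What we add is a quantitative limit on gluonium in the $\eta'$, the independence of $\alpha$ from the nature of the additional states, and a resulting sum rule for the light-meson couplings.

Section II contains the derivations and Sec. III the comparison with data. Section IV discusses the glueball and radial-excitation interpretations, and Sec. V concludes.

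## II. Pseudoscalar Mixing with Any Number of States

We work first in the isospin limit. The isoscalar pseudoscalars span a real space of arbitrary finite dimension. Its orthonormal basis consists of the ground states $\eta_{\rm NS}$ and $\eta_{\rm S}$ and of additional states of unspecified nature. The mass eigenstates $P$ are the $\eta$, the $\eta'$ and heavier mesons $X$. We write

$$
N_P=\langle\eta_{\rm NS}|P\rangle ,\qquad S_P=\langle\eta_{\rm S}|P\rangle ,\qquad \tan\alpha_X=S_X/N_X .
$$

With one additional state, $\alpha_X$ is the angle $\alpha$ of Refs. [8,9].

### A. Radiative Decay Couplings

Let $c_V$ and $s_V$ be the cosine and sine of the $\omega$–$\phi$ mixing angle $\phi_V$. The couplings of Refs. [8,9] have the form

$$
g_{\rho P\gamma}=u_P ,\qquad
g_{\omega P\gamma}=\tfrac13c_Vu_P+s_Vv_P ,\qquad
g_{\phi P\gamma}=\tfrac13s_Vu_P-c_Vv_P . \tag{1}
$$

The non-strange and strange strengths of any state are therefore measurable:

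$$
u_P=3\,(c_Vg_{\omega P\gamma}+s_Vg_{\phi P\gamma}) ,\qquad
v_P=s_Vg_{\omega P\gamma}-c_Vg_{\phi P\gamma} . \tag{2}
$$

We take

$$
u_P=g\,\zeta\,N_P+\langle d_u|P\rangle ,\qquad v_P=g_sS_P+\langle d_v|P\rangle . \tag{3}
$$

Here $g=3g_{\rho^+\pi^+\gamma}$, and $\zeta$ is an optional non-strange overlap factor. The free constant $g_s>0$ contains the constituent-mass ratio and the strange overlap. The vectors $d_u$ and $d_v$ lie in the span of the additional basis states and describe their direct couplings.

We call the additional states *inert* if $d_u=d_v=0$. References [8,9] both make this assumption, and Ref. [8] also sets $\zeta=1$.

The $\eta$ and $\eta'$ couplings define two moduli and two angles,

$$
(u_\eta,u_{\eta'})=u\,(\cos\phi_N,\sin\phi_N) ,\qquad
(v_\eta,v_{\eta'})=v\,(-\sin\phi_S,\cos\phi_S) . \tag{4}
$$

We set $z=u/g$ and $\beta=\phi_S-\phi_N$. In the notation of Ref. [8], $z=z_{\rm NS}$, $\phi_N=\phi_{23}$, and $\beta$ is the same angle. The overlap-factor model corresponds to $\beta=0$ with $z<1$.

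### B. Completeness and the Gluonium Fraction

Summing products of Eq. (3) over all mass eigenstates gives

$$
\sum_Pu_P^2=g^2\zeta^2+\|d_u\|^2 ,\qquad \sum_Pu_Pv_P=\langle d_u|d_v\rangle .
$$

By Eq. (4), the $\eta$ and $\eta'$ contribute $u^2$ to the first sum and $-uv\sin\beta$ to the second. Hence

$$
g^2(\zeta^2-z^2)=\sum_Xu_X^2-\|d_u\|^2 ,\qquad
uv\sin\beta=\sum_Xu_Xv_X-\langle d_u|d_v\rangle . \tag{5}
$$

For $\zeta=1$, the deficit $1-z^2$ cannot exceed $\sum_Xu_X^2/g^2$, whatever the direct couplings are. Mesons that do not radiate cannot account for it.

Now let $X$ be the physical glueball, and decompose it as

$$
X=N_X\,\eta_{\rm NS}+S_X\,\eta_{\rm S}+\sqrt{1-x^2}\;G ,\qquad x^2=N_X^2+S_X^2 . \tag{6}
$$

The unit vector $G$ is orthogonal to both ground states. We identify it with the unmixed glueball, which is automatic in a scheme with one additional state; Sec. IV A relaxes this identification. The gluonium fraction of a state $P$ is $Z_G^2(P)=\langle G|P\rangle^2$.

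These fractions add up to one over all eigenstates, and $X$ carries $1-x^2$. The $\eta$ and $\eta'$ together therefore carry at most $x^2$. For inert states,

$$
u^2=g^2\zeta^2\,(N_\eta^2+N_{\eta'}^2)\le g^2\zeta^2 ,
$$

so that $|N_X|=|u_X|/(g\zeta)\le|u_X|/u$. In the same way $|S_X|\le|v_X|/v$. Thus

$$
Z_G^2(\eta)+Z_G^2(\eta')\;\le\;x^2\;\le\;\frac{u_X^2}{u^2}+\frac{v_X^2}{v^2} . \tag{7}
$$

The right-hand side contains only radiative couplings and $\phi_V$. The number of states, the flavour direction, the overlap factors and the quark-mass ratio have all dropped out.

### C. Flavour Direction and the Mass Matrix

Write the squared-mass operator as $M^2=M_0^2+W$, where $W$ contains all quark–antiquark annihilation. Without annihilation, $\eta_{\rm NS}$ is an isoscalar copy of the pion, which is why the two share the coupling $g$ when $\zeta=1$. Therefore

$$
M_0^2\,\eta_{\rm NS}=m_\pi^2\,\eta_{\rm NS} ,\qquad M_0^2\,\eta_{\rm S}=m_{ss}^2\,\eta_{\rm S} ,
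$$

where $m_{ss}$ is the mass of the quark-connected $s\bar s$ pseudoscalar. Any radial mixing that proceeds without annihilation is already present in the pion and is included in the definition of $\eta_{\rm NS}$. Only $W$ can mix the ground states with additional states.

In this subsection we assume that annihilation factorises on the ground states,

$$
W\,\eta_{\rm S}=\kappa\,W\,\eta_{\rm NS} ,\qquad\kappa>0 . \tag{8}
$$

In the $SU(3)_F$ limit this is exact, with $\kappa=1/\sqrt2$, since it states that the octet does not annihilate. Beyond that limit it is the structure of the FKS scheme and of its glueball extension, where $\kappa=f_q/(\sqrt2f_s)$ [12,13]. The action of $W$ among the additional states is unrestricted.

Projecting $M^2=M_0^2+W$ on an eigenstate gives

$$
\langle P|W|\eta_{\rm NS}\rangle=(m_P^2-m_\pi^2)N_P ,\qquad
\langle P|W|\eta_{\rm S}\rangle=(m_P^2-m_{ss}^2)S_P . \tag{9}
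$$

Define $\mu_P=m_P^2-m_\pi^2$ and $\Delta=m_{ss}^2-m_\pi^2$. By Eq. (8), every eigenstate with a ground-state component obeys

$$
\frac{S_P}{N_P}=\kappa\,\frac{\mu_P}{\mu_P-\Delta} . \tag{10}
$$

The flavour direction of $X$ thus depends on its mass but not on its composition. Moreover, $\tan\alpha_X>\kappa$ for every state above the $\eta'$.

For inert states with $\zeta=1$, Eq. (10) leads to a relation among light-meson observables. The ratio $\tau_P=(v_P/v)/(u_P/u)$ is a fixed positive multiple of $S_P/N_P$, so that

$$
\frac{\mu_P}{\tau_P}=\frac{\mu_P-\Delta}{\tau_\infty}
$$

for some constant $\tau_\infty>0$. From Eq. (4), $\tau_\eta=-\sin\phi_S/\cos\phi_N$ and $\tau_{\eta'}=\cos\phi_S/\sin\phi_N$. The difference and the ratio of the equations for the $\eta$ and $\eta'$ give

$$
\frac1{\tau_\infty}=\frac{1}{\mu_{\eta'}-\mu_\eta}\left(\mu_{\eta'}\frac{\sin\phi_N}{\cos\phi_S}+\mu_\eta\frac{\cos\phi_N}{\sin\phi_S}\right) , \tag{11}
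$$

$$
\tan\phi_N\tan\phi_S=\frac{\mu_\eta\,(\mu_{\eta'}-\Delta)}{\mu_{\eta'}\,(\Delta-\mu_\eta)} . \tag{12}
$$

For $\phi_N=\phi_S$, Eq. (12) is the FKS formula for the mixing angle. Its left-hand side is positive, so $\mu_\eta<\Delta<\mu_{\eta'}$, and hence $\tau_X>\tau_\infty$ for all $X$.

Equation (5) now reads $z^{-2}-1=\sum_Xu_X^2/u^2$ and $\sin\beta=\sum_X\tau_Xu_X^2/u^2$. It follows that

$$
\frac1{z^2}-1\;\le\;\frac{\sin\beta}{\tau_\infty} . \tag{13}
$$

This sum rule involves neither $\kappa$, $g_s$ and $m_{ss}$ nor any property of the heavier states. It forces $z=1$ when $\beta=0$. Under Eq. (8), no set of inert states reproduces the overlap-factor model.

The bound is optimal. Given $\phi_S>\phi_N$, take a single state with $u_X^2/u^2=\sin\beta/\tau_X$. The vectors $(u_P)$ and $(v_P)$ are then orthogonal, and after normalisation they form two columns of an orthogonal mixing matrix. The mass operator built from this matrix satisfies Eq. (10) for every eigenstate, and hence Eq. (8). It gives $z^{-2}-1=\sin\beta/\tau_X$, which saturates Eq. (13) as $m_X\to\infty$.

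## III. Comparison with Radiative Decay Data

### A. Reference Fit to the Light Mesons

We use the ten channels and the $\chi^2$ function of Ref. [8], with data from Ref. [16]. Mixing of the $\pi^0$ with the $\eta$ and $\eta'$ is left free and treated to first order. The heavier states are taken to be isoscalar, which is the case $\phi_{14}=0$ of Ref. [8].

The couplings can be inverted algebraically, so that the fit reduces to linear error propagation (see Appendix A). The minimum has $\chi^2/{\rm d.o.f.}=3.9/2$, at

$$
z=0.897\pm0.028 ,\qquad \phi_N=(40.2\pm1.3)^\circ ,\qquad \phi_S=(41.7\pm0.6)^\circ . \tag{14}
$$

It gives $\beta=(1.5\pm1.5)^\circ$, $\phi_V=3.9^\circ$ and $(g,u,v)=(0.693,\,0.622,\,0.300)~{\rm GeV}^{-1}$.

The first block of Table I checks the linearisation against the numerical minima of Ref. [8]. They agree to $0.1$ for the three lowest minima. For the distant point without additional states, the linearisation overshoots by $1.5$, and we use the smaller published value there.

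**Table I.** Minima of $\chi^2$ for the ten light-meson channels.

| Hypothesis | $z$ | $\phi_N$ | $\phi_S$ | $\chi^2$ | $\chi^2$ of Ref. [8] |
|---|---|---|---|---|---|
| $z,\phi_N,\phi_S$ free | 0.897 | 40.24° | 41.74° | 3.9 | 3.9 |
| One state, $\alpha=0$ | 0.882 | 41.39° | 41.39° | 4.9 | 4.9 |
| One state, $\alpha=35.3^\circ$ | 0.953 | 38.12° | 42.14° | 8.2 | 8.3 |
| No additional state | 1 | 40.66° | 40.66° | 28.1 | 26.6 |
| | | | | | |
| Inert $\eta(1295)$ with Eq. (8) | 0.958 | 38.03° | 42.15° | 8.9 | – |
| Any inert states, Eq. (13) | 0.946 | 38.31° | 42.13° | 7.4 | – |
| Eq. (12) with lattice $m_{ss}$, $z$ free | 0.883 | 41.29° | 41.87° | 4.8 | – |
| Eqs. (12) and (13) with lattice $m_{ss}$ | 0.953 | 39.96° | 43.22° | 15.9 | – |

### B. Limits from the $\eta(2370)$

For $X=\eta(2370)$, BESIII quotes the $90\%$ confidence limits [11]

$$
{\rm BR}(J/\psi\to\gamma X\to\gamma\gamma\omega)<0.04\times10^{-6} ,\qquad
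{\rm BR}(J/\psi\to\gamma X\to\gamma\gamma\phi)<0.11\times10^{-6} .
$$

The second comes from a published partial-wave analysis [17]. The first comes from a conference report.

The product branching fractions measured in the $K\bar K\pi$, $\pi\pi\eta$, $\pi\pi\eta'$ and $K\bar K\eta'$ modes are $3.25$, $3.2$, $1.94$ and $0.39$, in units of $10^{-4}$ [11]. Their sum, $8.78\times10^{-4}$, is a lower bound on ${\rm BR}(J/\psi\to\gamma X)$, and unobserved modes can only tighten what follows. With $m_X=2359$ MeV and $\Gamma_X=170^{+44}_{-29}$ MeV [18], the central values give

$$
\Gamma(X\to\omega\gamma)<7.7~{\rm keV} ,\qquad \Gamma(X\to\phi\gamma)<21.3~{\rm keV} .
$$

The photon momenta are $p_\gamma=1.050$ and $0.959$ GeV. From $\Gamma=p_\gamma^3\,g_{VX\gamma}^2/4\pi$ we obtain

$$
|g_{\omega X\gamma}|<0.0092~{\rm GeV}^{-1} ,\qquad |g_{\phi X\gamma}|<0.0174~{\rm GeV}^{-1} . \tag{15}
$$

The right-hand side of Eq. (7) is convex in these two couplings, so it is largest at a corner of the allowed rectangle. In ${\rm GeV}^{-1}$, Eq. (2) gives $(|u_X|,|v_X|)=(0.0310,\,0.0167)$ when the couplings have equal signs and $(0.0239,\,0.0180)$ when they have opposite signs. The corresponding bounds are $0.0056$ and $0.0051$. Therefore

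$$
Z_G^2(\eta)+Z_G^2(\eta')<0.6\% . \tag{16}
$$

This result does not use Eq. (8).

If Eq. (8) is added, either channel suffices on its own. The fit gives $\tau_\infty=0.560$ and $\Delta=0.463~{\rm GeV}^2$, so that $\tau_X=0.611$. Then $g_{\omega X\gamma}=0.353\,u_X$, $g_{\phi X\gamma}=-0.272\,u_X$ and $x^2\le(1+\tau_X^2)\,u_X^2/u^2$. The resulting limits appear in the last two columns of Table II.

The table also shows two unfavourable variations. The first takes $\Gamma_X=214$ MeV and lowers the summed branching fractions to $5.8\times10^{-4}$, with their systematic errors added linearly. The second multiplies the $X$ widths by the form factor $\exp(-p_\gamma^2/8b^2)$ with $b=0.3$ GeV, the strongest suppression considered in Ref. [5]. This factor is $0.22$ for $\omega\gamma$ and $0.28$ for $\phi\gamma$, and the smaller value is used when both channels enter.

**Table II.** Upper limits on $Z_G^2(\eta)+Z_G^2(\eta')$, in per cent, obtained by inserting the $90\%$ experimental limits.

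| Inputs | Any direction, both channels | Eq. (8), $\omega\gamma$ only | Eq. (8), $\phi\gamma$ only |
|---|---|---|---|
| Nominal | 0.56 | 0.24 | 1.5 |
| Larger width, lower production rate | 1.1 | 0.46 | 2.8 |
| Form factor | 2.6 | 1.1 | 5.2 |
| Both variations | 4.9 | 2.1 | 10 |

We can now test the glueball hypothesis as posed in Ref. [8], with $\zeta=1$ and one additional state, for $X=\eta(2370)$. The glueball may have a direct coupling of any strength, provided that $\langle d_u|d_v\rangle\ge0$, as holds for a flavour singlet. With $|u_X|<0.031~{\rm GeV}^{-1}$ and $|v_X|<0.018~{\rm GeV}^{-1}$, Eq. (5) gives

$$
1-z^2<0.0020 ,\qquad \sin\beta<0.0030 . \tag{17}
$$

The measured deficit, $1-z^2=0.20\pm0.05$, is a hundred times larger.

At $z=1$ and $\beta=0$, the slopes of the profiled $\chi^2$ are $\partial\chi^2/\partial\ln z=370$ and $\partial\chi^2/\partial\beta=-310$, with $\beta$ in radians. By convexity, the region (17) lowers $\chi^2$ by at most

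$$
370\times0.0010+310\times0.0030=1.3 ,
$$

that is, from $26.6$ to $25.3$. Relative to the free fit, $\Delta\chi^2=21.4$ for two degrees of freedom, or $4.2\sigma$. Doubling both limits on the widths would still leave $4.1\sigma$.

### C. Test of the Sum Rule

With the angles of Eq. (14), the sum rule (13) predicts

$$
z\ge0.977\pm0.022 ,
$$

to be compared with the fitted $z=0.897\pm0.028$. The two errors are correlated. Imposing Eq. (13) costs $\Delta\chi^2=3.5$, or $1.9\sigma$ (see Table I). This is the smallest tension attainable by any set of inert states obeying Eq. (8).

So far $m_{ss}$ has been free. Lattice QCD gives $m_{ss}=689.9(5)$ MeV [19], for which Eq. (12) becomes $\tan\phi_N\tan\phi_S=0.787$. The data accept this condition alone at a cost of $\Delta\chi^2=0.9$. Adding Eq. (13) then costs a further $11.1$, so that the whole class is rejected at $3.3\sigma$.

The larger significance relies on Eq. (8) being very accurate. The minimum with free $m_{ss}$ lies at $699$ MeV, so a correction equivalent to $1.3\%$ of this mass would undo the gain. We therefore regard $1.9\sigma$ as the safe figure and do not claim that the data exclude all inert states.

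## IV. Physical Interpretation

### A. Gluonium in the $\eta'$ and the Pseudoscalar Glueball

The limit (16) is twenty times smaller than the admixtures found in Refs. [3,8,9]. The conflict can be seen directly. The central values of Ref. [9] imply $x^2\ge0.121$, and hence $|N_X|\ge0.30$ and $|S_X|\ge0.176$ with equal signs. Were the fourth state the $\eta(2370)$, its $\omega\gamma$ width would be about $0.4$ MeV or more, fifty times the limit. An admixture of this size may exist, but within the model it cannot come from mixing with the $\eta(2370)$.

The lattice mixing angle $3.46(46)^\circ$ of Ref. [7] corresponds to $0.36\%$. It is compatible with Eq. (16) and comparable to the $\omega\gamma$ entries of Table II. If that estimate survives at physical quark masses, $\eta(2370)\to\omega\gamma$ should be close to observation.

A direct glueball coupling could be tuned to cancel the ground-state contribution to $X\to V\gamma$, which would invalidate Eq. (7). However, it would also remove the radiative signal from which the large fractions were inferred. Equation (17) would still require $\beta<0.2^\circ$ for any $\zeta$, whereas the solution of Ref. [9] has $\sin\beta\ge N_XS_X$, or $\beta\ge3^\circ$.

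The main limitation is the identification of the glueball. The glueball assignment of the $\eta(2370)$ is disputed, as are the fits from which its yields are extracted [20]. Equation (7) applies to any candidate, but Eq. (16) does not extend to the $\eta(1405)$, whose radiative decays have been observed [11].

The state $G$ may also contain excited quark–antiquark components. Write the pure glueball as $G_0=\cos\vartheta\,G+\sin\vartheta\,G_\perp$, where $G_\perp$ is another additional state and $0\le\vartheta\le90^\circ$. Then

$$
|\langle G_0|\eta'\rangle|\le x\cos\vartheta+Z_{\eta'}\sin\vartheta ,
$$

where $Z_{\eta'}^2$ is the total fraction of the $\eta'$ outside the ground states. For $\sin^2\vartheta=0.1$ and $Z_{\eta'}^2=0.121$, the limit on the gluonium fraction becomes $3.3\%$.

### B. Radially Excited Non-Strange States

Reference [8] associates $\alpha\simeq0$ with a non-strange radial excitation. Equation (10) does not support this association. Let $\kappa$ range from $0.51$, the value given by the lattice ratio $f_\pi/f_{\eta_s}=0.72$ [21], to the $SU(3)_F$ value $0.71$. Then

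$$
\alpha_{\eta(1295)}=35^\circ\text{–}44^\circ ,\qquad \alpha_{\eta(2370)}=29^\circ\text{–}38^\circ .
$$

The radial excitation lies further from $\alpha=0$ because it is lighter. Accordingly, it fits the light-meson data slightly worse than a singlet admixture does (see Table I). Conversely, the value $\alpha\simeq30^\circ$ of Ref. [9] is what any heavy state would give, and it does not single out glue.

Small corrections to Eq. (8) cannot restore $\alpha=0$. That solution has $z=0.883$ [8], so $|N_X|=0.47$ and $S_X=0$. For the $\eta(1295)$, Eq. (9), which does not assume factorisation, gives

$$
|\langle X|W|\eta_{\rm NS}\rangle|=0.78~{\rm GeV}^2 ,\qquad \langle X|W|\eta_{\rm S}\rangle=0 .
$$

The first amplitude exceeds the corresponding one for the $\eta'$, $0.53~{\rm GeV}^2$. Gluons would have to connect $X$ very strongly to $u\bar u$ and $d\bar d$, and not at all to $s\bar s$.

The same conclusion follows from the anomaly-free octet Ward identity, without postulating Eq. (8). In FKS notation, it relates the decay constants $F_P^{q,s}$ to the matrix elements $h_P^{q,s}$ of the pseudoscalar densities:

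$$
m_P^2\,(F_P^q-\sqrt2F_P^s)=h_P^q-\sqrt2h_P^s .
$$

Let the additional state be the isoscalar copy of the $\pi(1300)$, with mass $m_2$, decay constant $f_2$ and amplitude $Z_X$ in $X$. As in the FKS scheme, we apply the OZI rule to the current and density matrix elements:

$$
F_X^q=f_\pi N_X+f_2Z_X ,\qquad h_X^q=f_\pi m_\pi^2N_X+f_2m_2^2Z_X ,
$$

$$
F_X^s=f_sS_X ,\qquad h_X^s=f_sm_{ss}^2S_X .
$$

The identity becomes

$$
\sqrt2f_s\,(m_X^2-m_{ss}^2)\,S_X=f_\pi\,(m_X^2-m_\pi^2)\,N_X+f_2\,(m_X^2-m_2^2)\,Z_X . \tag{18}
$$

For $m_2=1.3$ GeV and $m_X>m_{\eta'}$, one has $|m_X^2-m_2^2|\le m_X^2-m_\pi^2$. Setting $S_X=0$ therefore requires

$$
|f_2|\ge f_\pi\,|N_X/Z_X|=0.53\,f_\pi\simeq70~{\rm MeV} .
$$

Data on $\tau$ decays give $f_{\pi(1300)}<8.4$ MeV [22]. The purely non-strange solution misses this bound by a factor of eight.

Radial excitations that couple directly to photons remain possible, since Eq. (13) does not apply to them. Indeed, the $X(1835)$ is seen in $\phi\gamma$ at thirty times its $\omega\gamma$ limit [11], a pattern that requires a direct coupling if Eq. (8) holds.

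Equation (5) tests this possibility without assuming inertness or factorisation. If mixing is to replace the overlap factor, then

$$
\sum_Xg_{\rho X\gamma}^2\ge g^2(1-z^2)=(0.094\pm0.026)~{\rm GeV}^{-2} .
$$

If the $\eta(1295)$ alone is responsible, $\Gamma(\eta(1295)\to\rho^0\gamma)\ge(0.53\pm0.15)$ MeV.

## V. Conclusions

We have extended the description of radiative $V\to P\gamma$ and $P\to V\gamma$ decays from one additional pseudoscalar state to any number of them. Completeness bounds the gluonium content of the $\eta$ and $\eta'$ by the radiative couplings of the physical glueball. With the $\eta(2370)$ in that role and the vertex of Refs. [8,9], the limit is $0.6\%$, and it rises to $2.6\%$ with a strong form-factor suppression. This glueball is rejected as the origin of the non-strange overlap factor at $4.2\sigma$, twice the significance obtained from the flavour direction.

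When annihilation factorises, the flavour direction measures the mass of an additional state and does not identify its nature. The purely non-strange solution is then unattainable, and for a radial excitation it also conflicts with the bound on the $\pi(1300)$ decay constant. Inert states predict $z_{\rm NS}\ge0.977\pm0.022$. The data disfavour this at $1.9\sigma$, or at $3.3\sigma$ if the connected $s\bar s$ mass is imposed exactly.

Three measurements would sharpen these conclusions. A search for $\eta(2370)\to\rho^0\gamma$ would probe the gluonium fraction through a rate about eight times that of $\omega\gamma$. A measurement of $\eta(1295)\to\rho^0\gamma$ would test the radial-excitation interpretation directly. A better $\rho^0\to\eta\gamma$ width would reduce the dominant uncertainty in the sum rule.

## Appendix A: Inversion of the Light-Meson Couplings

Collect the neutral couplings of each vector meson into a three-vector $\boldsymbol\rho$, $\boldsymbol\omega$ or $\boldsymbol\phi$, with components labelled by $(\pi^0,\eta,\eta')$. Let $w_P=g\langle\pi_3|P\rangle$, where $\pi_3$ is the neutral isovector state. With isospin breaking, the couplings of Ref. [8] read

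$$
\boldsymbol\rho=\tfrac13\mathbf w+\mathbf u ,\qquad
\boldsymbol\omega_N\equiv c_V\boldsymbol\omega+s_V\boldsymbol\phi=\mathbf w+\tfrac13\mathbf u ,\qquad
s_V\boldsymbol\omega-c_V\boldsymbol\phi=\mathbf v .
$$

Hence $\mathbf w=\tfrac98(\boldsymbol\omega_N-\tfrac13\boldsymbol\rho)$ and $\mathbf u=\tfrac98(\boldsymbol\rho-\tfrac13\boldsymbol\omega_N)$.

Since the heavier states contain no $\pi_3$, completeness gives $\mathbf w\cdot\mathbf v=\mathbf w\cdot\mathbf u=0$. To first order in isospin breaking, it also gives $w_{\pi^0}=g$. The condition $\mathbf w\cdot\mathbf v=0$ fixes $\phi_V$. The remaining two are the constraints of the fit:

$$
C_1=\mathbf w\cdot\mathbf u/w_{\pi^0}=0 ,\qquad C_2=w_{\pi^0}-3g_{\rho^+\pi^+\gamma}=0 .
$$

The couplings of Table III, with the signs of the standard mixing solution, give $\phi_V=3.784^\circ$ and, in ${\rm GeV}^{-1}$,

$$
\begin{aligned}
\mathbf w&=(0.7120,\,-0.0107,\,-0.0270) ,\\
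\mathbf u&=(-0.0155,\,0.4811,\,0.4023) ,\\
\mathbf v&=(0.0055,\,-0.2002,\,0.2235) .
\end{aligned}
$$

Before the constraints are imposed, $y\equiv(\ln z,\phi_N,\phi_S)=(-0.1269,\,39.91^\circ,\,41.85^\circ)$ and $C=(-0.0380,\,0.0550)$.

**Table III.** Inputs, and the linear shifts produced by raising each coupling by one standard deviation, including the induced change of $\phi_V$. Shifts are in units of $10^{-3}$, with angles in radians and $C_i$ in ${\rm GeV}^{-1}$.

| Channel | $\Gamma$ (keV) | $g_{VP\gamma}$ (GeV$^{-1}$) | $\ln z$ | $\phi_N$ | $\phi_S$ | $C_1$ | $C_2$ |
|---|---|---|---|---|---|---|---|
| $\rho^0\to\pi^0\gamma$ | 69.3(11.8) | 0.2218(189) | 9.96 | 0.02 | −0.06 | 21.04 | −7.09 |
| $\rho^0\to\eta\gamma$ | 44.2(3.1) | 0.4775(168) | 23.11 | −19.90 | 1.94 | −4.57 | 0.02 |
| $\eta'\to\rho^0\gamma$ | 55.4(1.9) | 0.3933(67) | 7.72 | 9.47 | −0.86 | −1.69 | −0.01 |
| $\omega\to\pi^0\gamma$ | 723(24) | 0.7056(118) | −18.61 | −0.28 | 0.96 | −4.01 | 13.26 |
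| $\omega\to\eta\gamma$ | 3.91(35) | 0.1361(61) | −2.78 | 2.96 | −3.11 | 4.70 | −0.02 |
| $\eta'\to\omega\gamma$ | 4.74(20) | 0.1216(26) | −1.00 | −1.48 | 0.61 | 1.67 | 0.01 |
| $\phi\to\pi^0\gamma$ | 5.65(21) | 0.04119(78) | −0.08 | 0.25 | −0.85 | 0.00 | 0.05 |
| $\phi\to\eta\gamma$ | 55.5(1.0) | 0.2096(19) | −0.06 | 0.05 | 4.70 | 0.10 | 0.00 |
| $\phi\to\eta'\gamma$ | 0.265(9) | −0.2159(37) | −0.10 | −0.19 | 8.46 | 0.16 | 0.00 |
| $\rho^+\to\pi^+\gamma$ | 67.1(7.5) | 0.2190(122) | 0 | 0 | 0 | 0 | −36.60 |

As in Ref. [8], the inputs are treated as uncorrelated. The covariance blocks $V_{yy}$, $V_{yC}$ and $V_{CC}$ are then sums of products of the last five columns. Imposing $C=0$ gives

$$
\chi^2_{\min}=C^TV_{CC}^{-1}C=3.9 ,\qquad
\hat y=y-V_{yC}V_{CC}^{-1}C=(-0.1087,\,40.24^\circ,\,41.74^\circ) ,
$$

$$
\hat V=V_{yy}-V_{yC}V_{CC}^{-1}V_{Cy}=
\begin{pmatrix}958.7&-409.0&34.5\\-409.0&481.1&-54.4\\34.5&-54.4&108.6\end{pmatrix}\times10^{-6} .
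$$

Each entry of Table I is the minimum of $3.9+(y-\hat y)^T\hat V^{-1}(y-\hat y)$ under the stated conditions. For one condition, linearised at the solution as $F+a\cdot(y-\hat y)=0$, the increase in $\chi^2$ is $F^2/(a^T\hat Va)$.

We use $\mu_\eta=0.28193~{\rm GeV}^2$ and $\mu_{\eta'}=0.89912~{\rm GeV}^2$. The boundary of Eq. (13) then has $a=(1,\,-0.744,\,0.796)$ and $F=-0.0839$, which gives $\Delta\chi^2=3.5$. For the $\eta(1295)$, $a=(1,\,-0.540,\,0.596)$ and $F=-0.0908$, which gives $5.0$.

When Eq. (12) and the boundary of Eq. (13) are both imposed, only $\phi_N$ remains free. At $\phi_N=39.5^\circ$, $39.9^\circ$ and $40.3^\circ$, the increase is $13.3$, $12.0$ and $12.6$, which locates the minimum quoted in Table I.
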